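# Computable randomizations and almost sure algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which countable structures $M$ have a computably presentable Borel randomization: they are those whose elementary diagram is produced with probability one by a probabilistic algorithm. Such an $M$ has a presentation decidable in Kleene's $\mathcal O$, but it need not have a hyperarithmetic presentation, even if it is $\omega$-stable in a finite language. We also show that a computably presentable randomization has either one or infinitely many computable presentations up to computable isomorphism. It has one exactly when $M$ is atomic and its set of complete formulas is computable.

## 1. Introduction

Throughout, $M$ is a countable structure in a computable language, $T=\operatorname{Th}(M)$, and $M^R=M^{[0,1)}$ is the Borel randomization of $M$. A computable presentation of $M^R$ is *aware* if some enumeration of the constant random variables is a computable sequence in it [CG, Proposition 2.6].

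### Previous results

Cuervo Ovalle and Goldbring [CG, Theorem 3.5] proved that $M$ has a decidable presentation if and only if $M^R$ has an aware computable presentation. They showed that awareness is automatic when the elements of $M$ are effectively definable, and that $M^R$ is computably categorical when $M$ is effectively $\omega$-categorical. They asked whether all computable presentations are aware, and whether awareness can be dropped from their theorem.

Zhao [Z] answered both questions negatively. For the first, he gave non-aware presentations for two pure sets; these are computably isomorphic to aware presentations. For the second, he gave a structure in an infinite language which has no computable presentation but whose randomization has one. That structure is atomic with a decidable theory, so it has a $\emptyset'$-decidable presentation.

These results do not determine when $M^R$ is computably presentable, how noncomputable $M$ can then be, or when $M^R$ is computably categorical. We address all three problems.

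### New results

For a surjection $e:\omega\to M$, put
$$D(e)=\{\varphi(x_0,\dots,x_n): M\models\varphi(e(0),\dots,e(n))\}\in 2^\omega .$$
We call $D(e)$ a *diagram* of $M$. Thus $M$ has an $X$-decidable presentation exactly when $X$ computes a diagram of $M$. A *sampler* for $M$ is a Turing functional $\Phi$ such that $\Phi^Z$ is a diagram of $M$ for almost every $Z\in2^\omega$.

**Theorem A.** *The following are equivalent.*

1. *$M^R$ has a computable presentation.*
2. *Some computable probability measure on $2^\omega$ is concentrated on the diagrams of $M$.*
3. *$M$ has a sampler.*

*Moreover, each sampler $\Phi$ gives a computable presentation $P_\Phi$ of $M^R$, and every computable presentation is computably isomorphic to one of this form.*

Decidable presentations correspond to samplers that ignore their oracle. The next theorem measures the gap between the two notions. It also shows that the single functional in (3) is essential.

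**Theorem B.**

1. *If $M^R$ has a computable presentation, then $M$ has an $\mathcal O$-decidable presentation. If $M$ is also saturated, it has a decidable presentation.*
2. *There is an $\omega$-stable structure $M$ in a finite language such that $M^R$ has a computable presentation but $M$ has no hyperarithmetic presentation. More generally, for every $\Sigma^1_1$ set $S\subseteq\omega$ there are models $M_j$ of one such theory, with uniformly computable presentations of $M_j^R$, such that $M_j$ has a decidable presentation if $j\in S$ and no hyperarithmetic presentation if $j\notin S$.*
3. *There is a structure $M$ which has an $X$-decidable presentation for almost every $X$, but for which $M^R$ has no computable presentation.*

By (2), given a computable presentation of $M^R$, it is $\Sigma^1_1$-hard to tell whether an aware one exists.

A formula is *complete* if it isolates a complete type of $T$. Call $M$ *effectively atomic* if it is atomic and the set of complete formulas is computable.

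**Theorem C.** *Suppose that $M^R$ has a computable presentation.*

1. *If $M$ is effectively atomic, then $M^R$ is computably categorical and has an aware computable presentation.*
2. *Otherwise, $M^R$ has infinitely many computable presentations, no two of which are computably isomorphic and none of which is computably isomorphic to an aware one.*

So $M^R$ is computably categorical exactly when every computable presentation is aware up to computable isomorphism. This covers structures that are not $\omega$-categorical, such as $\mathbb Z$ with successor.

Nurtazin's criterion [N] for uniqueness of decidable presentations of $M$ allows finitely many parameters, whereas Theorem C allows none. For example, the algebraic closure of $\mathbb Q(t)$ has one decidable presentation up to computable isomorphism, but its randomization has infinitely many computable ones.

**Theorem D.** *Suppose that $M^R$ has a computable presentation. Then all its computable presentations are aware if and only if every element of $M$ is definable without parameters.*

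### Sources of ideas

The implication (3)$\Rightarrow$(1) of Theorem A generalizes the mechanism of Zhao's example. Greenberg, Montalbán and Slaman [GMS] first constructed a structure whose degree spectrum consists of the non-hyperarithmetic degrees. For Theorem B(2) we give a direct construction, a $\Pi^1_1$ version of the arguments of Wehner [W] and Hirschfeldt [Hi]. Theorem B(3) is modelled on the hyperimmune spectrum of Csima and Kalimullin [CK]. The rearrangements in Section 5 follow the method of Nurtazin [N].

## 2. Preliminaries

We replace $[0,1)$ by $\Omega=2^\omega$ with the fair-coin measure $\mu$. The structure $M^R$ has two sorts. One is the measure algebra $\mathcal B$. The other is the space $\mathcal K$ of measurable maps $\Omega\to M$ modulo null sets, with the complete metric $d(f,g)=\mu[\![f\ne g]\!]$. We use the same formula for the distance between tuples. For each formula $\varphi$ there is a function symbol
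$$\bar f\mapsto[\![\varphi(\bar f)]\!]=\{Z:M\models\varphi(\bar f(Z))\}.$$

We follow the terminology of [CG]. A *presentation* lists *special points* which generate a dense subset. No function symbol takes values in $\mathcal K$, so the special random variables are dense in $\mathcal K$. A presentation $P$ is *computable* if the measures of generated events are uniformly computable. A point is *$P$-computable* if it can be effectively approximated by generated points. A *computable isomorphism* $P\to Q$ is an automorphism of $M^R$ which, together with its inverse, takes generated points uniformly to computable points.

The operations of $M^R$ are Lipschitz, so they preserve computability of points uniformly. If $M^R$ has a computable presentation, then $T$ is decidable, since sentences have probability $0$ or $1$. We write $\pi_n$ for the $n$th partial computable function.

**Lemma 2.1.** *Let $P$ be a computable presentation with special random variables $(f_i)$.*

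*(a) For almost every $Z$, the map $i\mapsto f_i(Z)$ is onto $M$.*

*(b) Let $(E_j)$ and $(g_j)$ be $P$-computable sequences, where the events $E_j$ partition $\Omega$ modulo null sets. Then the random variable $g$ equal to $g_j$ on $E_j$ is $P$-computable, uniformly.*

*(c) From $\varphi(\bar x,\bar y)$ and a $P$-computable tuple $\bar f$, one can uniformly obtain a $P$-computable $\bar g$ with $[\![\varphi(\bar f,\bar g)]\!]=[\![\exists\bar y\,\varphi(\bar f,\bar y)]\!]$.*

*Proof.* (a) Each of the countably many constants is a limit of special points.

(b) Given $\varepsilon$, find $N$ with $\mu(\bigcup_{j<N}E_j)>1-\varepsilon$. Search for $i$ with $\sum_{j<N}\mu(E_j\cap[\![f_i\ne g_j]\!])<\varepsilon$. By density the search succeeds, and $d(f_i,g)<2\varepsilon$.

(c) List the special tuples $\bar h_j$ of the appropriate length. Use $\bar h_j$ on the event that $j$ is least with $\varphi(\bar f,\bar h_j)$, and use $\bar h_0$ on $[\![\neg\exists\bar y\,\varphi(\bar f,\bar y)]\!]$. These events form a partition by (a), so (b) applies. ∎

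## 3. Samplers

The diagrams of $M$ form an analytic, hence universally measurable, set. Let $\Phi$ be a sampler. Apply the Jankov–von Neumann theorem [K, 18.1] to the Borel relation "$e$ is onto and $D(e)=D$". This gives a measurable choice of surjections $e_Z:\omega\to M$ with $D(e_Z)=\Phi^Z$ almost surely. For measurable $v:\Omega\to\omega$ put
$$\hat v(Z)=e_Z(v(Z)),$$
and likewise for $v:\Omega\to\omega^k$.

A *table* is a function on $\Omega$ depending on finitely many bits, given by a finite code. Let $P_\Phi$ have as special points the clopen events and the random variables $\hat u$ for tables $u:\Omega\to\omega$. Two choices of $(e_Z)$ differ by a measurable family of automorphisms of $M$, so they give computably isomorphic results.

**Lemma 3.1.** *$P_\Phi$ is a computable presentation, uniformly in $\Phi$. If a machine with oracle $X\oplus Z$ computes $v(Z)$ for almost every $Z$, then $\hat v$ is an $X$-computable point of $P_\Phi$, uniformly. The same holds for events decided almost surely by such a machine.*

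*Proof.* Every $f\in\mathcal K$ equals $\hat v$ for $v(Z)=\min\{i:e_Z(i)=f(Z)\}$. A measurable $v$ agrees with a table outside a set of arbitrarily small measure. So the special points are dense.

Membership of $Z$ in a generated event is decided almost surely by an algorithm that consults $Z$ and $\Phi^Z$. The probabilities of the answers "yes" and "no" are left-c.e. and sum to $1$. Hence they are computable.

For the last assertions, use $X$ to enumerate cylinders on which the machine halts until their union has measure greater than $1-\varepsilon$. Then extend the values found to a table. ∎

**Proof of Theorem A.** Lemma 3.1 gives (3)$\Rightarrow$(1).

(1)$\Rightarrow$(2). Let $P$ be a computable presentation with special random variables $(f_i)$. By Lemma 2.1(a), the law of $Z\mapsto D(i\mapsto f_i(Z))$ is concentrated on diagrams of $M$. The measure of each cylinder has the form $\mu[\![\varphi(f_0,\dots,f_n)]\!]$, so this law is computable.

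(2)$\Rightarrow$(3). Given a computable measure $\nu$, let $I_\emptyset=[0,1]$, and divide each $I_\sigma$ into consecutive intervals $I_{\sigma0},I_{\sigma1}$ of lengths $\nu[\sigma0],\nu[\sigma1]$. Let $\Gamma_\nu^Z$ output the initial segment $\sigma$ when the real $0.Z$ is seen to lie in the interior of $I_\sigma$. Then $\Gamma_\nu$ is total outside a countable set and has law $\nu$.

For the final assertion, list the generated events $(A_i)$ of $P$. Put $J(Z)=(1_{A_i}(Z))_i$, and let $\nu$ be the law of $J$, which is computable. Since the $A_i$ are dense in $\mathcal B$, the map $J$ is an isomorphism $(\Omega,\mu)\to(2^\omega,\nu)$ modulo null sets. In particular $\nu$ is atomless. So the lengths of the $I_\sigma$ tend to $0$, and $\Gamma_\nu$ is also such an isomorphism.

Put $\tau=J^{-1}\circ\Gamma_\nu$ and $e_Z(i)=f_i(\tau Z)$. The diagram $D(e_Z)$ can be read off from $J(\tau Z)=\Gamma_\nu^Z$, and this defines a sampler $\Phi$. Composition with $\tau$ is an automorphism of $M^R$. It takes each $f_i$ to a special point of $P_\Phi$, and each $A_i$ to the $P_\Phi$-computable event $\{Z:\Gamma^Z_\nu(i)=1\}$. So it is computable from $P$ to $P_\Phi$. The inverse of a computable surjective isometry is computable by search. ∎

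**Lemma 3.2.** *If $M^R$ has a computable presentation, then some uniformly computable list of complete types of $T$ includes every type realized in $M$.*

*Proof.* For a special tuple $\bar h$, write $\nu(\theta)=\mu[\![\theta(\bar h)]\!]$. The pairs $(\bar h,\varphi)$ with $\nu(\varphi)>0$ form a c.e. set. For each such pair, build a type starting from $\varphi$. If $\theta$ is the conjunction chosen so far and $\psi$ is the next formula, add whichever $\psi'\in\{\psi,\neg\psi\}$ is first seen to satisfy $\nu(\theta\wedge\psi')>\nu(\theta)/3$. This always produces a complete type.

Let $p$ be realized in $M$. By Lemma 2.1(a), some special $\bar h$ realizes $p$ with probability $m>0$. Choose $\varphi\in p$ with $\nu(\varphi)<3m/2$. As long as $\theta\in p$, the choice outside $p$ has mass at most $\nu(\theta)-m<\nu(\theta)/3$. So the type built from $(\bar h,\varphi)$ is $p$. ∎

## 4. Proof of Theorem B

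### 4.1. Upper bounds

For finite $M$, Lemma 3.2 applied to a tuple listing $M$ gives a computable diagram. So assume $M$ is infinite.

By Theorem A, almost every oracle computes a copy of the Morleyization of $M$. Every conull degree spectrum contains the degree of $\mathcal O$. This is due to Kalimullin and Nies and, independently, to Greenberg, Montalbán and Slaman; see [GMS, §1]. Hence $\mathcal O$ computes a diagram of $M$.

If $M$ is saturated, Lemma 3.2 gives a uniformly computable list of all types of $T$. By the theorem of Morley [Mo] and Millar [Mi], a complete decidable theory with such a list has a decidable saturated model. This proves B(1).

### 4.2. No hyperarithmetic presentation

We first pass from atomic diagrams of graphs to elementary diagrams.

**Lemma 4.1.** *There is a complete decidable $\omega$-stable theory $T_*$ in a finite language, and an isomorphism-invariant assignment of a model $M(G)\models T_*$ to each countably infinite directed graph $G$, such that:*

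*(a) a copy of $G$ uniformly computes a diagram of $M(G)$;*

*(b) a copy of $G$ is arithmetical in any presentation of $M(G)$.*

*Proof.* The language has unary function symbols $s,s^{-1},p_0,p_1$. Call the fixed points of $s$ *vertices*. The axioms say:

- $s$ and $s^{-1}$ are inverse permutations, and there are infinitely many vertices.
- Each $p_i$ is a retraction onto the vertices, and $p_i\circ s=p_i$.
- For all vertices $v,w$ and each $k\geq2$, the *fibre* $\{x: sx\neq x,\ p_0x=v,\ p_1x=w\}$ contains exactly one $s$-cycle of length $k$.

A finitely generated substructure consists of finitely many vertices and finitely many orbits in fibres over them. Consider an isomorphism between two such substructures, possibly empty, of $\omega$-saturated models, and a new element $a$. First extend the isomorphism to $p_0a$ and $p_1a$ by sending new vertices to new vertices. If $a$ is not a vertex, send its orbit to an unused orbit of the same length in the corresponding fibre. For finite length, the unique such orbit is unused. For infinite length, saturation supplies one.

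Thus $T_*$ is complete and eliminates quantifiers. It is computably axiomatized, so it is decidable and the elimination is effective. The type of a new element $a$ over a countable model is determined by its orbit length and by the equalities among $p_0a$, $p_1a$ and the vertices of the model. So $T_*$ is $\omega$-stable.

Let $M(G)$ be the model with vertex set $G$ in which the fibre over $(v,w)$ has one infinite orbit if $v\to w$, and none otherwise. Its atomic diagram is uniformly computable from $G$, so quantifier elimination gives (a). The existence of an infinite orbit in a given fibre is arithmetical in a presentation, which gives (b). ∎

We use two standard facts of higher recursion theory; see [Ha] and [S]. Let $H$ be a computable linear order of type $\omega_1^{CK}(1+\eta)$.

**(F1)** For each $\Pi^1_1$ set $A$ there are uniformly computable linear orders $L_a$ such that $L_a$ is a well-order if $a\in A$, and $L_a\cong H$ otherwise.

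Indeed, take a computable tree that is well-founded exactly when $a\in A$. Form its product with an ill-founded computable tree having no hyperarithmetic path. By Harrison's theorem, the Kleene–Brouwer order of the product is a well-order if $a\in A$, and otherwise has type $H+\alpha$ with $\alpha<\omega_1^{CK}$. Let $L_a$ be the sum of $\omega$ copies of it.

**(F2)** There are partial functions $h_n:\omega\rightharpoonup2$ with uniformly $\Pi^1_1$ graphs such that, for any sequence of partial functions $g_n:\omega\rightharpoonup2$ with uniformly $\Pi^1_1$ graphs, $h_n=g_n$ for some $n$.

This follows by uniformizing the standard universal $\Pi^1_1$ set and applying the recursion theorem. Note that a total $h_n$ is hyperarithmetic.

**Proof of B(2).** Let
$$R_n=\{\tau\in2^{<\omega}: h_n(k)=\tau(k)\text{ for all }k<|\tau|\}.$$
Apply (F1) to obtain orders $L_{j,n,\tau}$ which are well-orders if $j\notin S$ and $\tau\in R_n$, and are isomorphic to $H$ otherwise.

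For $Y\in2^\omega$, define a directed graph $C_j(n,Y)$ as follows.

- It has a centre $c$ and vertices $d_{k,i}$, for $k\in\omega$ and $i<2$, with edges $c\to d_{k,i}$.
- A directed cycle of length $2n+2$ passes through $c$, and one of length $4k+2i+3$ passes through $d_{k,i}$. The other vertices of these cycles are new.
- The vertex $d_{k,i}$ has an edge to every element of its own copy of a linear order, whose strict order relation serves as its edge relation. This order is $L_{j,n,Y\restriction k}$ if $i=Y(k)$, and $H$ otherwise.

The listed cycles are the only directed cycles. So in any disjoint union of such graphs, the centres, their labels $n$, and the orders at the positions $(k,i)$ are uniformly arithmetical.

Let $G_j^Z$ be the disjoint union of infinitely many copies of $C_j(n,\sigma^\frown Z)$ for each $n\in\omega$ and $\sigma\in2^{<\omega}$. It is computable uniformly from $j$ and $Z$.

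If $j\in S$, all the orders are isomorphic to $H$. Then $G_j^Z$ is isomorphic to the computable graph $G_j^{\emptyset}$ for every $Z$.

Suppose $j\notin S$. A non-hyperarithmetic $Y$ has a shortest initial segment $\tau\notin R_n$. In $C_j(n,Y)$, the order at $(k,i)$ is the well-order $L_{j,n,\tau\restriction k}$ if $k<|\tau|$ and $i=\tau(k)$. All the other orders are isomorphic to $H$. So the isomorphism type of $C_j(n,Y)$ depends on $Y$ only through $\tau$. For non-hyperarithmetic $Z$, every minimal string $\tau\notin R_n$ arises in this way, by taking $\sigma=\tau$. Hence all the graphs $G_j^Z$ with $Z$ non-hyperarithmetic are isomorphic.

In either case, call the common graph $G_j$ and put $M_j=M(G_j)$. There are only countably many hyperarithmetic sets, so Lemma 4.1(a) gives a sampler for $M_j$, uniformly in $j$. Lemma 3.1 then gives uniformly computable presentations of $M_j^R$. If $j\in S$, then $M_j$ has a decidable presentation.

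Finally, suppose $j\notin S$ and $M_j$ has a hyperarithmetic presentation. By Lemma 4.1(b), $G_j$ has a hyperarithmetic copy. In this copy take the first centre with label $n$, and let $\tau_n\notin R_n$ be the string associated with its component. The graph of $\tau_n$ is the set of positions $(k,i)$ that carry a well-order, so it is $\Pi^1_1$ uniformly in $n$. By (F2), $h_n=\tau_n$ for some $n$. Then $\tau_n\in R_n$, a contradiction.

Taking $S=\emptyset$ gives the first assertion of B(2). ∎

### 4.3. Almost every oracle is not enough

Call a finite set $\{n<y_0<\dots<y_{m-1}\}$, where $m\ge0$, *bad* if $\pi_n(i)$ is defined and $\pi_n(i)\ge y_i$ for all $i<m$. This is a c.e. condition. Let $\mathcal F$ be the family of nonempty finite sets that are not bad. Let $M$ have universe $\mathcal F\times\omega$ and unary predicates $U_j$, where $U_j(F,l)$ holds if and only if $j\in F$.

By Martin's theorem [DH, §8.21], almost every $X$ computes a function $f$ that is not dominated by any computable function. We use $f$ to list the characteristic functions of the members of $\mathcal F$.

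For each binary string $\sigma$ containing a $1$, output $\sigma$ and keep appending zeros. Whenever the current set $\{n<y_0<\dots<y_{m-1}\}$ is seen to be bad, add one element $y_m\ge f(m)$ beyond the bits already output. If this happened infinitely often, $\pi_n$ would be total and would dominate $f$. So the output lies in $\mathcal F$. If $\sigma$ already codes a member of $\mathcal F$, the output is that member.

Thus $X$ computes a copy of $M$. The construction also shows that $\mathcal F$ is dense in $2^\omega$. So $M$ is a model of the theory of independent unary predicates, which has effective quantifier elimination. Hence $X$ computes a diagram of $M$.

Suppose that $M$ has a sampler $\Phi$. Among the sets coded by the successive elements of $\Phi^Z$, let $F_n(Z)=\{n<y_0<y_1<\cdots\}$ be the first with minimum $n$. Almost surely it exists, lies in $\mathcal F$, and is computable from $n$ and $Z$ by a fixed algorithm.

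By the recursion theorem, choose $n$ so that $\pi_n$ is computed as follows. Once $\pi_n(i)$ is defined for $i<m$, let $B_m$ be the event that $y_i$ exists and $y_i\le\pi_n(i)$ for all $i<m$. Search for $b$ with
$$\mu\bigl(B_m\cap\{y_m\text{ exists and }y_m\le b\}\bigr)>\tfrac12,$$
and put $\pi_n(m)=b$. The displayed condition is c.e.

We have $\mu(B_0)=1$. Almost everywhere on $B_m$ the element $y_m$ exists, because $F_n(Z)$ is not bad. So if $\mu(B_m)>1/2$, the search succeeds and $\mu(B_{m+1})>1/2$. It follows that $F_n(Z)$ is infinite with probability at least $1/2$, a contradiction. By Theorem A, this proves B(3). ∎

## 5. Proof of Theorem C

Assume that $M^R$ has a computable presentation. Then $T$ is decidable and $M$ has a sampler.

### 5.1. Effectively atomic structures

Suppose $M$ is effectively atomic. Then the isolated types of $T$ have a uniformly computable list. By the theorem of Goncharov–Nurtazin [GN] and Harrington [Hr], the prime model $M$ therefore has a decidable presentation. By [CG], $M^R$ has an aware computable presentation.

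Let $P$ and $Q$ be computable presentations. The probability algebra is computably categorical [CG, Theorem 4.4]. Each of its automorphisms is induced by a measure-preserving transformation, and so extends to $M^R$. After replacing $P$ by its image under such an automorphism, we may assume that $P$-computable events are uniformly $Q$-computable, and conversely.

We run a back-and-forth construction, starting with empty tuples. Suppose that $\bar f$ is $P$-computable, $\bar g$ is $Q$-computable, and $\operatorname{tp}\bar f(Z)=\operatorname{tp}\bar g(Z)$ almost surely. Let $f'$ be $P$-computable.

List the complete formulas $\theta_j(\bar x,y)$, one from each equivalence class, padding with contradictions if necessary. Since $M$ is atomic, the events $E_j=[\![\theta_j(\bar f,f')]\!]$ partition $\Omega$. Also $E_j\subseteq[\![\exists y\,\theta_j(\bar g,y)]\!]$. Parts (c) and (b) of Lemma 2.1, applied in $Q$, uniformly give a $Q$-computable $g'$ with $\theta_j(\bar g,g')$ on $E_j$ for all $j$. Then $(\bar f,f')$ and $(\bar g,g')$ have the same type almost surely. The back step is symmetric.

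We obtain a $P$-computable sequence $(f_i)$ and a $Q$-computable sequence $(g_i)$, containing the special random variables of $P$ and $Q$ respectively at known positions. By Lemma 2.1(a), the map $\alpha_Z:f_i(Z)\mapsto g_i(Z)$ is almost surely an automorphism of $M$. It depends measurably on $Z$. Applying $\alpha_Z$ pointwise, and fixing all events, gives an automorphism of $M^R$ sending $f_i$ to $g_i$. This is a computable isomorphism $P\to Q$, which proves C(1).

### 5.2. Rearranging a sample

Let $F_t$ consist of those among the first $t$ formulas whose free variables lie in $\{x_0,\dots,x_{t-1}\}$. A *$t$-cell* is a conjunction which chooses $\varphi$ or $\neg\varphi$ for each $\varphi\in F_t$. For a $t$-cell $\chi$ and $u\in\{0,\dots,t-1\}^k$, put
$$\chi^u(\bar y)=\exists x_0\dots x_{t-1}\Bigl(\chi\wedge\bigwedge_{i<k}y_i=x_{u_i}\Bigr).$$
For $u=(0,\dots,k-1)$, every formula in $\bar y$ is equivalent to a disjunction of such formulas once $t$ is large enough.

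Given a diagram $D(e)$ as an oracle, we refer to elements of $M$ by their $e$-indices. A *run* on $D(e)$ begins stage $t$ with a $t$-tuple $b$ of indices. It may first perform a *reset*, replacing $b$ by another tuple in the same $t$-cell. It then appends the least index not occurring in $b$, and outputs the $(t+1)$-cell of the resulting tuple. Runs start with the empty tuple unless we say otherwise.

We use two immediate facts.

- If there are finitely many resets, the tuples converge to an enumeration of $M$, and the output is the diagram of that enumeration.
- If $b$ has cell $\chi$ and $\bar a$ satisfies $\chi^u$, then a search finds a reset after which the subtuple $b_u$ names $\bar a$.

**Lemma 5.1.** *If a $k$-type $p$ is realized in $M$, then $M$ has a sampler whose first $k$ elements almost surely realize $p$.*

*Proof.* By Lemma 3.2, $p$ is computable. We perform a run on the output of any sampler. Put $u=(0,\dots,k-1)$. For $t\ge k$, let $\bar a_t$ be the first $k$-tuple of indices that agrees with $p$ on all formulas $\chi^u$, where $\chi$ is a $t'$-cell and $k\le t'\le t+1$. The sequence $(\bar a_t)$ is eventually constant, and its limit is the first realization of $p$.

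Start at stage $k$ with $b=\bar a_k$. At the beginning of stage $t>k$, the tuple $b_u$ names $\bar a_{t-1}$. So the cell $\chi$ of $b$ satisfies $\chi^u\in p$, and hence $\bar a_t$ satisfies $\chi^u$. If $\bar a_t\ne\bar a_{t-1}$, reset so that $b_u$ names $\bar a_t$. There are finitely many resets, and the limit of $b_u$ realizes $p$. ∎

In both constructions below, let $E_n$ be the event that $Z$ begins with $0^n1$, so $\mu(E_n)=2^{-n-1}$. On $E_n$, write
$$Z=0^n1\,c_0c_1\,Y,$$
where $c_0,c_1$ are bits. We perform a run on $\Phi^Y$, for a fixed sampler $\Phi$, with at most one reset. The result is again a sampler.

### 5.3. The case where $M$ is not atomic

Let $p$ be a nonisolated $k$-type realized in $M$, and take $\Phi$ as in Lemma 5.1. For a c.e. set $W$, define a sampler $\Psi_W$ by the following rule.

> On $E_n$, if $n$ enters $W$ at stage $t$, reset at stage $t$ so that no subtuple $b_u$, for $u\in\{0,\dots,t-1\}^k$, realizes $p$.

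To see that such a reset exists, let $\theta(\bar x)$ be consistent with $T$ and fix $u$. Since $p$ is not isolated, there is $\psi\in p$ such that $\theta\wedge\neg\psi(\bar x_u)$ is consistent. Start with the current cell and do this for each of the finitely many $u$. The resulting formula is realized in $M$, because $T$ is complete. A search finds the reset, since failing to realize the computable type $p$ is c.e. in the sample.

Let $Q_W=P_{\Psi_W}$.

**Claim.** *$Q_W$ has an $X$-computable tuple realizing $p$ almost surely if and only if $W\le_T X$.*

Suppose $W\le_TX$. On $E_n$, use $X$ to find a stage after which there is no reset. Continue the run beyond that stage until the indices $0,\dots,k-1$ all occur in $b$, and output their positions. By Lemma 3.1, this defines an $X$-computable tuple, and it realizes $p$ almost surely.

Conversely, let $\bar g$ be such a tuple. Given $n$, use $X$ to find a table $u:\Omega\to\omega^k$ with $d(\hat u,\bar g)<\mu(E_n)$. Let $t_0$ exceed all entries of all values of $u$. If $n$ entered $W$ at a stage $t\ge t_0$, then $\hat u$ would fail to realize $p$ almost everywhere on $E_n$. This contradicts the choice of $u$. So $n\in W$ if and only if $n$ enters $W$ before stage $t_0$. This proves the claim.

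Computable isomorphisms preserve the existence of an $X$-computable tuple realizing $p$ almost surely. So sets $W$ of different degrees give presentations that are not computably isomorphic. An aware presentation has a computable such tuple, namely a constant one. There are infinitely many nonzero c.e. degrees, so C(2) holds in this case.

### 5.4. The case where the set of complete formulas is not computable

Let $P_0,\dots,P_r$ be computable presentations of $M^R$. We construct a computable presentation $Q$ that is computably isomorphic to no $P_j$ and to no aware computable presentation. Iterating this proves C(2).

Let $\varphi(\bar y)$ be consistent with $T$, where $k=|\bar y|\ge1$. Say that $\psi$ *splits* $\varphi$ if $\varphi\wedge\psi$ and $\varphi\wedge\neg\psi$ are both consistent. Let $t(\varphi)$ be the least $t$ such that some $\chi^u$, with $\chi$ a $(t+1)$-cell, splits $\varphi$. Let $\psi_\varphi$ be the first such formula.

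The relation $t(\varphi)=t$ is decidable, and $t(\varphi)$ is defined exactly when $\varphi$ is not complete. Therefore:

$$\text{no total computable function bounds }t(\varphi)\text{ wherever the latter is defined.}\tag{1}$$

**Construction.** Computably identify the numbers $n$ with the triples $(e,j,\varphi)$, where $e\in\omega$, $j\le r$, and $\varphi$ is consistent. Put $\varepsilon_n=\mu(E_n)/100$. Call $n$ *active* if $t=t(\varphi)$ is defined and $\pi_e(n)$ halts within $t$ steps, with output coding:

- a table $u:\Omega\to\{0,\dots,t-1\}^k$;
- a generated event $A$ of $P_j$;
- a special $k$-tuple $\bar f$ of $P_j$.

For active $n$, compute a rational $\rho_n$ within $\varepsilon_n$ of $\mu(A\cap[\![\psi_\varphi(\bar f)]\!])$. Then choose $q_n\in\{1/4,3/4\}$ with
$$|q_n\mu(E_n)-\rho_n|\ge25\varepsilon_n.\tag{2}$$
Let $C_n\subseteq E_n$ be the event that $c_0c_1$ is among the first $4q_n$ of the four binary strings of length two. Thus $\mu(C_n)=q_n\mu(E_n)$.

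Fix any sampler $\Phi$. On $E_n$, the run on $\Phi^Y$ performs a reset at stage $t$ exactly when $t=t(\varphi)$, $n$ is active, and $b_{u(Z)}$ satisfies $\varphi$. These conditions can be checked at stage $t$.

In that situation let $\chi$ be the cell of $b$. The formula $\chi^{u(Z)}$ is consistent with $\varphi$, and by minimality of $t(\varphi)$ it does not split $\varphi$. So $\varphi$ implies it. We can therefore reset so that $b_{u(Z)}$ satisfies $\varphi\wedge\psi_\varphi$ if $Z\in C_n$, and $\varphi\wedge\neg\psi_\varphi$ otherwise. Let $Q$ be the presentation given by the resulting sampler.

**Verification.** Let $n$ be active. Suppose that $\bar g$ satisfies $\varphi$ almost surely and that $d(\hat u,\bar g)<\varepsilon_n$. Almost everywhere on $E_n\cap[\![\hat u=\bar g]\!]$ the reset took place, since otherwise $b_{u(Z)}$ would fail $\varphi$ at stage $t(\varphi)$ and never change. On this event, $\psi_\varphi(\bar g)$ therefore holds exactly on $C_n$. Hence
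$$\bigl|\mu(E_n\cap[\![\psi_\varphi(\bar g)]\!])-q_n\mu(E_n)\bigr|<\varepsilon_n.\tag{3}$$

Suppose that $\iota:P_j\to Q$ is a computable isomorphism. By Lemma 2.1(c), there are uniformly $P_j$-computable tuples $\bar f_\varphi$ satisfying $\varphi$ almost surely. Put $\bar g_\varphi=\iota\bar f_\varphi$. Choose $e$ so that on every input $n=(e',j,\varphi)$, the function $\pi_e$ outputs $(u,A,\bar f)$ with
$$d(\hat u,\bar g_\varphi)<\varepsilon_n,\qquad d(A,\iota^{-1}E_n)<\varepsilon_n,\qquad d(\bar f,\bar f_\varphi)<\varepsilon_n.$$
On inputs $(e,j,\varphi)$, the running time of $\pi_e$ and the largest entry of $u$ are computable functions of $\varphi$. By (1), some $n=(e,j,\varphi)$ is active. For this $n$, the number
$$\mu(E_n\cap[\![\psi_\varphi(\bar g_\varphi)]\!])=\mu(\iota^{-1}E_n\cap[\![\psi_\varphi(\bar f_\varphi)]\!])$$
is within $3\varepsilon_n$ of $\rho_n$. By (3), it is within $\varepsilon_n$ of $q_n\mu(E_n)$. This contradicts (2).

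Now suppose that $\iota:P\to Q$ is a computable isomorphism with $P$ aware. We can effectively find constant tuples $\bar f_\varphi$ satisfying $\varphi$, because formulas evaluated at constants have probability $0$ or $1$. Put $\bar g_\varphi=\iota\bar f_\varphi$. Choose $e$ to output $u$ as before, with $j=0$ and with $A,\bar f$ arbitrary. Again some $n=(e,0,\varphi)$ is active. The event $[\![\psi_\varphi(\bar g_\varphi)]\!]$ has probability $0$ or $1$, so its intersection with $E_n$ has measure $0$ or $\mu(E_n)$. This contradicts (3), and Theorem C is proved. ∎

## 6. Proof of Theorem D

Suppose that every element of $M$ is definable; this direction is essentially in [CG]. Since $T$ is decidable, we can list the formulas with exactly one solution. In any computable presentation, Lemma 2.1(c) turns this list into a computable enumeration of the constants.

Conversely, suppose that all computable presentations are aware. By Theorem C, $M$ is atomic, and hence homogeneous. Suppose $a\in M$ is not definable. The formula isolating its type has another solution, so some automorphism $\alpha$ of $M$ moves $a$.

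For each event $A$, let $\alpha_A$ be the automorphism of $M^R$ that applies $\alpha$ pointwise on $A$ and the identity elsewhere. Fix a computable presentation $P$. The presentation $\alpha_A^{-1}P$ is computable, hence aware, so the constant $a$ is computable in it. Equivalently, $\alpha_A(a)$ is $P$-computable.

Distinct events $A$ give distinct points $\alpha_A(a)$. So $P$ has uncountably many computable points, a contradiction. ∎
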